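\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RN}{\operatorname{R}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\Gc}{\overline G}
\title{Sharp bounds and stability for the representation number\\of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The representation number of a graph is the smallest $k$ such that some word with $k$ copies of each vertex has the edges as its alternating pairs. Colbrook and Drysdale proved, with computer assistance, that it is at most $\lceil N/4\rceil$ for bipartite graphs on $N\ge9$ vertices. We show that the exact maximum is $\lfloor(N+2)/4\rfloor$ for every $N\ge10$. More generally, if one part has $2k$ vertices, then $k$ copies suffice until the other part has $(1+o(1))4^{k-1}$ vertices, and this threshold is sharp. We also show that large representation numbers are caused by crowns. For $k\ge8$, a bipartite graph on at most $4k+3$ vertices is $k$-representable exactly when it has no induced crown on $4k+2$ vertices. Every bipartite graph with representation number at least $N/4-c$ is a crown with $O(c^2+1)$ further vertices. No proof uses a computer.
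\end{abstract}

\section{Introduction}
Two letters \emph{alternate} in a word if deleting all other letters leaves no two equal letters side by side. A graph is \emph{$k$-representable} if its edges are the alternating pairs of a word containing each vertex exactly $k$ times. The smallest such $k$ is its \emph{representation number} $\RN(G)$.

The \emph{crown} $H_{t,t}$ is $K_{t,t}$ with a perfect matching removed. By a theorem of Glen, Kitaev and Pyatkin~\cite{GKP},
\begin{equation}\label{eq:crown}
\RN(H_{t,t})=\lceil t/2\rceil,\qquad t\ge5.
\end{equation}
Colbrook and Drysdale~\cite{CD} proved that $\RN(G)\le\lceil N/4\rceil$ for every bipartite graph on $N\ge9$ vertices, confirming conjectures from~\cite{GKP,AKGZ}. Their central case is that two parts of size $2k$ need only $k$ copies of each vertex. We find how large the second part can really be. Let $f(m,n)$ be the largest representation number of a bipartite graph with parts of sizes $m$ and $n$.

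\begin{theorem}\label{thm:parts}
Let $6\le m\le n$. If $m$ is odd, then $f(m,n)=(m+1)/2$. If $m=2k$, then
\[
f(2k,n)=\begin{cases}k,&n<n_k,\\ k+1,&n\ge n_k,\end{cases}
\]
where the integers $n_k$ satisfy $n_k\ge2k+2$ for every $k\ge3$, and
\[
n_k=\bigl(1+O(k^{-1/2})\bigr)\,4^{k-1}.
\]
\end{theorem}

Thus the extra copy is first needed when about a quarter of all subsets of the smaller part occur as neighbourhoods. The maximum for each order follows.

\begin{corollary}\label{cor:order}
For every $N\ge10$,
\[
\max\{\RN(G):G\text{ is bipartite and }|V(G)|=N\}=\lfloor(N+2)/4\rfloor.
\]
\end{corollary}
\begin{proof}
Put $k=\lfloor(N+2)/4\rfloor\ge3$. By~\eqref{eq:crown}, a crown with at most one added isolated vertex attains $k$. Since $N\le4k+1$, the smaller part has size $m\le2k$. If $m=2k$, the other part has size at most $2k+1<n_k$. If $m<2k$, apply Proposition~\ref{prop:odd}; when $k=3$, either $m\le4$ or the other part has at most eight vertices.
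\end{proof}

This lowers the bound of~\cite{CD} by one for $N\equiv1\pmod4$. The next two theorems improve it for graphs without a large crown.

\begin{theorem}\label{thm:unique}
Let $k\ge8$. A bipartite graph on at most $4k+3$ vertices has $\RN(G)\le k$ if and only if it has no induced $H_{2k+1,2k+1}$.
\end{theorem}

\begin{theorem}\label{thm:stable}
If $H_{t,t}$ is a largest induced crown of a bipartite graph $G$ on $N$ vertices, then
\[
\RN(G)\le\frac N4-\frac{\sqrt{N-2t}}{144}+3.
\]
\end{theorem}

In particular, the crown is the only extremal graph on $4k+2\ge34$ vertices. For every order, an extremal graph is a crown with a bounded number of further vertices. Theorem~\ref{thm:unique} fails with $4k+4$ vertices, and it fails for $k=3$ (Section~\ref{sec:limits}). We leave open its cases $4\le k\le7$, and the exact value of $n_k$.

\subsection{Previous work and the remaining difficulty}
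Mozhui and Krishna~\cite{MK} introduced the construction that pairs the vertices of one part and inserts the other part around blocks $xyxy$. They obtained the bound $1+\lceil m/2\rceil$, and stated the bound $(m+1)/2$ for odd $m\ge5$. The odd case of Theorem~\ref{thm:parts} is therefore their statement. We give a separate proof because that statement needs a restriction on $n$ when $m=5$ (Example~\ref{ex:five}).

Colbrook and Drysdale~\cite{CD} reduced the construction to avoiding strict comparisons between vectors of positions. We use their ordering lemma, their use of the two extreme positions, and their idea of reversing pairs at random. They treat balanced parts of sizes six and eight by Boolean certificates, and give only the bound $k+1$ when $n>m=2k$.

Theorems~\ref{thm:unique} and~\ref{thm:stable} are modelled on results in poset dimension, where standard examples play the role of crowns. The corresponding statements are Kimble's theorem~\cite{Kimble} and the quadratic stability theorem of Bir\'o, Hamburger, P\'or and Trotter~\cite{BHPT}. Hefty, Horn, Muir and Owens~\cite{HHMO} also study representation numbers through orientations and posets. The only external result on words that our proofs require is~\eqref{eq:crown}.

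In~\cite{CD}, every nonedge between the parts is created in the block of its own pair. We allow a vertex to move further and create nonedges belonging to other pairs. This links the coordinates, so that a strict comparison in one coordinate restricts the next. Suitable links force the upper member of every comparison to be one of four prescribed neighbourhoods.

\subsection{Outline of the proof}
\begin{enumerate}[label=(\roman*)]
\item \emph{Replace pairs by chains.} Section~\ref{sec:schemes} builds a word from a cover of each non-neighbourhood by prefixes of fixed words.
\item \emph{Treat odd and nearly balanced parts.} Section~\ref{sec:upper} proves the odd case and the inequality $n_k\ge2k+2$.
\item \emph{Locate the threshold.} Section~\ref{sec:threshold} gives matching asymptotic bounds for $n_k$.
\item \emph{Use the absence of a crown.} Section~\ref{sec:crowns} shows that some vertices can then be left unpaired.
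\end{enumerate}

\subsection{Conventions}
Graphs are finite and simple, with a fixed bipartition $A\sqcup B$. From now on, \emph{letters} are the elements of $A$. The \emph{row} of $b\in B$ is its non-neighbourhood $T_b=A\setminus N(b)$, and a \emph{$j$-row} is a row of size $j$. We abbreviate sets as in $xy$ and $X-x+y$. The graph $\Gc$ consists of the nonedges between $A$ and $B$; its induced matchings give induced crowns of $G$. The reversal of a word $w$ is $\rev(w)$.

Induced subgraphs of $k$-representable graphs are $k$-representable. For $k\ge2$ we may also add a \emph{twin} $v'$ of a vertex $v$, meaning a vertex with the same neighbourhood: replace one copy of $v$ by $vv'$ and the others by $v'v$.

Repeating a word with $k$ copies of each vertex periodically in both directions does not change its alternating pairs. We number the copies of $v$ in this infinite word consecutively as $v^i$, $i\in\mathbb Z$, and write $<$ for their order. Then $u,v$ alternate exactly when, for some $d$, we have $u^i<v^{i+d}<u^{i+1}$ for all $i$. Consequently,
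\begin{equation}\label{eq:cross}
u^i<v^i\text{ and }v^j<u^j\text{ for some }i,j
\quad\Longrightarrow\quad u,v\text{ do not alternate}.
\end{equation}

\section{From rows to words}\label{sec:schemes}
Given vectors $r(b)\in\mathbb Z^k$, a \emph{conflict} is an ordered pair $(b,c)$ with $r_i(b)<r_i(c)$ for every $i$. The following is \cite[Lemma~2.1]{CD}, with its proof, for arbitrary integer entries.

\begin{lemma}[Ordering]\label{lem:order}
Let $k\ge2$. If a finite family of vectors has no conflict, then there are linear orders $\pi_1,\dots,\pi_k$ of its members, with $\pi_i$ nondecreasing in coordinate $i$, in which every pair appears both ways.
\end{lemma}
\begin{proof}
Break ties in $\pi_1$ by decreasing sum of the other coordinates, and then arbitrarily. Break ties in every other order by reversing $\pi_1$. If $b$ always precedes $c$, then $r_i(b)<r_i(c)$ for all $i>1$. The rule for $\pi_1$ then excludes a tie in coordinate $1$, so $(b,c)$ is a conflict.
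\end{proof}

A \emph{scheme} is a cyclic sequence of $k\ge2$ \emph{coordinates} $(L_i,R_i)$. Here $L_i,R_i$ are possibly empty words over $A$ without repetitions, and $R_i$ has no letter in common with $L_{i+1}$. We call $L_i$ a \emph{negative chain} and $R_i$ a \emph{positive chain}. The first letter of a chain is its \emph{head}.

\emph{Frame $i$} is the pattern $R_i\cdots\rev(L_{i+1})$. The remaining letters are \emph{free} in this frame, and inserting them in the middle in any order completes it to a permutation of $A$. A scheme is \emph{separating} if
\begin{enumerate}[label=(S\arabic*)]
\item for all distinct $a,a'\in A$, some frame has a completion with $a'$ before $a$;
\item no letter lies in all negative chains or in all positive chains.
\end{enumerate}
Both conditions hold if every two letters are free together in some frame.

A vector $r\in\mathbb Z^k$ \emph{selects} the first $r_i$ letters of $R_i$ when $r_i>0$, and the first $-r_i$ letters of $L_i$ when $r_i<0$. The chains used are \emph{active}. We call $r$ a \emph{placement} of $T$ if the set of selected letters is $T$. A letter may be selected more than once.

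\begin{lemma}[A construction from chains]\label{lem:word}
If the rows have placements without conflict in a separating scheme with $k$ coordinates, then $G$ is $k$-representable.
\end{lemma}
\begin{proof}
Give each letter the vector of its positions in the frames, with the free letters tied. By (S1) and Lemma~\ref{lem:order}, the frames have completions in which every pair of letters appears both ways. Let $\sigma_{i+1}$ complete frame $i$. Form the periodic word $\cdots\sigma_1\sigma_2\cdots$, with $a^i$ in $\sigma_i$.

Insert $b^i$ at signed distance $r_i(b)$ from the boundary between $\sigma_i$ and $\sigma_{i+1}$, counting letters of $A$. Within one gap, order the copies by their index $i$, and then by the order $\pi_i$ that Lemma~\ref{lem:order} supplies for the placements. Since $R_i$ and $L_{i+1}$ are disjoint, $b^i<b^{i+1}$.

By~\eqref{eq:cross}, no two vertices in one part alternate. If $a\notin T_b$, then $a$ is never selected by $r(b)$, so $a^i<b^i<a^{i+1}$ for all $i$. If $a$ is selected in $L_i$, then $b^i<a^i$, whereas (S2) gives an index $j$ with $a^j<b^j$. Hence $a,b$ do not alternate. The case of $R_i$ is symmetric.
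\end{proof}

The \emph{standard coordinate} on $(x,y)$ is $(L,R)=(yx,xy)$, which gives the block $xyxy$ of~\cite{MK}. A row meeting this pair in $\varnothing$, $\{x\}$ or $\{y\}$ receives the entry $0$, $1$ or $-1$, respectively. A row containing both letters has a \emph{star}, and may receive $2$ or $-2$. The letters $x,y$ begin one frame and end another, so (S1) holds for every pair containing exactly one of them.

To \emph{reflect} a coordinate is to exchange its chains and negate its entries. Given a conflict $(b,c)$, a \emph{witness} is a negative chain active for $b$ or a positive chain active for $c$. Every coordinate contains a witness.

\section{Odd parts and nearly balanced parts}\label{sec:upper}
\subsection{A part of odd size}
\begin{proposition}\label{prop:odd}
\begin{enumerate}[label=(\alph*)]
\item If $k\ge4$ and $|A|\le2k-1$, then $\RN(G)\le k$.
\item If all rows lie in a set of five letters, and some pair of these letters is not a row, then $\RN(G)\le3$. In particular, $\RN(G)\le3$ when $|A|\le4$.
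\end{enumerate}
\end{proposition}
\begin{proof}
We may enlarge $A$ by letters lying in no row. This gives the last assertion from the first part of (b), and lets us assume $|A|=2k-1$ in (a).

Consider two standard coordinates. Give two stars the entries $(2,-2)$. Give a single star the entry $-2$ if the other entry is $1$, and $2$ otherwise. Suppose three of these vectors increase strictly in both coordinates. The first is nonpositive and so has no $-2$. The last is positive in both coordinates and so has no $2$. They must therefore be
\begin{equation}\label{eq:three}
(-1,-1),\quad(0,0),\quad(1,1).
\end{equation}

For (a), write $A=\{x_1,y_1,\dots,x_{k-1},y_{k-1},a\}$. Use standard coordinates on $(x_i,y_i)$ for $2\le i<k$, together with
\[
(L_1,R_1)=(y_1y_2,\;x_1y_1x_3),\qquad (L_k,R_k)=(a,a).
\]
The pairs with indices $1,2,3$ are free in frames $2,3,k$, respectively, and the other pairs are free in frame $1$. The letter $a$ begins one frame and ends another. Hence the scheme is separating.

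Use the rule above in coordinates $2,3$. In the other coordinates $i<k$ use the standard entries, with $2$ for a star. Now change the first three entries $(-1,-1,-1)$ to $(-2,0,-1)$, and change $(2,1,1)$ to $(3,1,0)$. The selected letters are unaffected. Afterwards, $(r_2,r_3)=(-1,-1)$ implies $r_1\ge0$, and $(r_2,r_3)=(1,1)$ implies $r_1\le1$. Write $\prec$ for strict increase in all coordinates $i<k$. By~\eqref{eq:three}, there is no sequence $b'\prec b\prec c$.

Put $r_k(b)=0$ if $a\notin T_b$. If $a\in T_b$, put $r_k(b)=-1$ when some $b'\prec b$ has $a\notin T_{b'}$, and $r_k(b)=1$ otherwise. A conflict $(b,c)$ cannot have last entries $0,1$, so it has $r_k(b)=-1$. This gives $b'\prec b\prec c$, which is impossible.

For (b), let $y_1y_2$ be the pair that is not a row. Use standard coordinates on $(x_1,y_1)$ and $(x_2,y_2)$, followed by $(a,a)$, and leave any other letters free. This scheme is separating. Apply the two-coordinate rule and the rule for $(a,a)$. A conflict again gives $b'\prec b\prec c$ with $a\notin T_{b'}$. Then~\eqref{eq:three} forces $T_{b'}=y_1y_2$, a contradiction.
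\end{proof}

\subsection{A cycle of eight letters}
\begin{proposition}\label{prop:eight}
Let $|A|=2k$. If $k\ge4$ and $|B|\le2k+1$, or if $k\ge6$ and $|B|\le2k+3$, then $\RN(G)\le k$.
\end{proposition}
\begin{proof}
Delete twins from $B$ and put $n=|B|$. Label eight letters by $1,\dots,8$, read modulo $8$, and restrict the rows to them for now. Use the coordinates
\[
(12,23),\quad(45,34),\quad(81,78),\quad(56,67).
\]
The frames are $23\cdots54$, $34\cdots18$, $78\cdots65$ and $67\cdots21$. Each letter is displayed twice. A failure of (S1) would need a letter at the front twice and another at the back in the other two frames. The only candidates are $3,7$ and $1,5$, and no two of them do this. So the scheme is separating.

Cut each maximal cyclic run of a row into consecutive pairs, starting at its beginning and possibly ending with a single letter. For the full row, start at $1$. Select each piece in the chain headed by its first letter. No two consecutive heads are active, so this is a placement.

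Consider a conflict. The heads $2i$ and $2i+1$ have the same sign and so cannot both be witnesses. Hence if $2i$ is a witness, so is $2i+2$. It follows that all four heads $w$ of one parity are witnesses. Each of the two rows supplies two of them, at distance four, and so has no active head of the other parity. Both rows therefore meet each pair $(w,w+1)$ in a prefix, and the row supplying the witness has the strictly longer prefix.

Choose the labelling uniformly. For two restricted rows put $d=|T_b\setminus T_c|$ and $d'=|T_c\setminus T_b|$. A conflict between them requires $d,d'\in\{2,3,4\}$. Choose its direction, the parity, and the pairs $(w,w+1)$ on which the rows differ twice. Within each remaining pair, the order of the letters is forced. So at most
\[
4\binom2{d-2}\binom2{d'-2}\,d!\,d'!\,(8-d-d')!
\]
labellings give a conflict. Division by $8!$ gives the following bounds.
\begin{center}
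\begin{tabular}{ccccccc}
\toprule
$\{d,d'\}$&$2,2$&$2,3$&$2,4$&$3,3$&$3,4$&$4,4$\\
$210\times{}$probability&2&3&2&6&6&12\\
\bottomrule
\end{tabular}
\end{center}
Each letter distinguishes at most $\lfloor n^2/4\rfloor$ pairs of rows, so $\sum(d+d')\le8\lfloor n^2/4\rfloor$. If $k=4$, at most four pairs of rows are complementary. The expected number of conflicts is then at most $(160+4\cdot4)/210<1$. In general it is at most $\frac32\cdot2n^2/210=n^2/70$, which is less than $2^{k-4}$ in the other stated cases.

Append standard coordinates on the remaining letters, each reflected independently with probability $1/2$. The scheme stays separating, because every order of old letters allowed by the old frame $4$ is allowed by the new one. Each conflict survives with probability at most $2^{4-k}$. Some outcome has no conflict, and Lemma~\ref{lem:word} applies.
\end{proof}

\subsection{Six letters}
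\begin{proposition}\label{prop:six}
If $|A|\le6$ and $|B|\le7$, then $\RN(G)\le3$.
\end{proposition}
\begin{proof}
Delete twins. If one part has at most five nonisolated vertices in $\Gc$, apply Proposition~\ref{prop:odd}(b) to that part. Otherwise, if some row is empty, exchange the parts and leave the corresponding vertex free in all frames. We are left with at most seven distinct nonempty rows on six letters, where
\begin{equation}\label{eq:reduced}
\text{every letter lies in a row, and no two letters lie in exactly the same rows.}
\end{equation}

Use three standard coordinates on $(x_i,y_i)$; this scheme is separating. There are $120$ choices of the triple $X=\{x_1,x_2,x_3\}$ and its matching to the complement $Y$. Suppose that every choice gives a conflict under the following rule. A row with several stars receives both $2$ and $-2$, and so is in no conflict. A single star receives $2$ if the other entries have negative sum, and $-2$ otherwise.

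Let $(b,c)$ be a conflict. If $b$ has no star, then $r(c)\ge0$, so $c$ has none either. Otherwise $r_i(b)=-2$ for some $i$, and the other two entries of $c$ are nonnegative with sum at least $2$. These entries are either $1,1$, or they are $2,0$ and $r_i(c)=-1$. With $\{i,j,l\}=\{1,2,3\}$, the possibilities are therefore
\begin{enumerate}[label=(\Roman*)]
\item $T_b\subseteq Y$ and $T_c\subseteq X$, and together they meet all three pairs;
\item $T_b=x_iy_i$, and $T_c$ is $X$, $X-x_i$ or $X-x_i+y_i$;
\item $T_b=x_iy_ix_jy_l$ and $T_c=y_ix_jy_j$.
\end{enumerate}

\emph{Counting choices.} Let $\nu_j$ be the number of $j$-rows. A $3$-row equals $X$ or $Y$ in $12$ choices. Apart from these, two rows of sizes $(1,2)$, $(2,2)$, $(2,3)$, $(3,4)$ conflict in at most $12$, $16+8$, $2$, $4$ choices, respectively, and no other sizes conflict. If $\nu_1+\nu_2\le1$, the total is at most $\nu_3(40-4\nu_3)\le100$. If $\nu_1+\nu_2=2$, it is at most $\nu_3(36-4\nu_3)+24\le105$. Hence $\nu_1+\nu_2\ge3$ and $\nu_3+\nu_4\le4$.

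\emph{Finding a usable triple.} Call a letter $v$ \emph{marked} if $\{v\}$ is a row. Call $X$ \emph{usable} if it contains no $2$-row or $3$-row, and either it has no marked letter or $Y$ is not a row.

Let $\Gamma$ be the graph of $2$-rows, and let $P$ count its pairs of adjacent edges. Then $P\ge2\nu_2-6$, and $\Gamma$ has at most $P/3$ triangles. By inclusion--exclusion it has at least $20-4\nu_2+2P/3$ independent triples. For $\nu_2\le2$ and $\nu_2=3,4,5$, this gives at least $12,8,6,3$. At most $\nu_3$ of them are unusable if $\nu_1=0$, and at most $2\nu_3$ otherwise. These losses are at most $8,6,4,2$.

If no triple is usable, the complement of $\Gamma$ therefore has nine edges and at most one triangle, or eight edges and none. On six vertices, a graph with exactly one triangle has at most $3+3+2$ edges, and a triangle-free graph with a $5$-cycle has at most seven. So the complement is bipartite. It is not $K_{2,4}$, by~\eqref{eq:reduced}. Thus $\Gamma$ contains disjoint triangles $123$ and $456$, and there is at most one further row. Label the letters so that this row is neither $126$ nor $345$, and is $\{1\}$ or $14$ if its size is at most two. The pairs $(1,4),(2,5),(6,3)$ then give none of (I)--(III), a contradiction.

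\emph{Bad cells.} Take a usable $X$ with the least number $s$ of marked letters. Regard $X\times Y$ as a board, with one \emph{line} for each letter; the lines of $Y$ are its \emph{columns}. Call the cell $(x,y)$ \emph{bad} if
\[
\{x\}\text{ and }Y-y\text{ are rows},\qquad\text{or}\qquad xy\text{ and }X-x+y\text{ are rows}.
\]
Conflicts (I) and (II) occur only for matchings using a bad cell, and each cell lies in two of the six matchings. Conflict (III) needs a $3$-row and a $4$-row, each with two letters in $Y$, and each such pair excludes at most one matching. By Hall's theorem, bad cells alone exclude all matchings only if they contain a line or a $2\times2$ block.

If $v\in X$ is marked and $y\in Y$, then minimality of $s$ shows that $y$ is marked or $X-v+y$ is unusable. So $(v,y)$ has a \emph{guard}: a row $T$ with $y\in T\subseteq X-v+y$ or, only when $s\ge2$, the row $Y-y+v$.

\emph{Case $s=0$.} Each of the $\beta$ bad cells has its own $2$-row and $3$-row, so $\beta\le3$. At most $2\beta+\lfloor(4-\beta)^2/4\rfloor$ matchings are excluded. Hence $\beta=3$, (III) does not occur, and the bad cells form a line. If it is a column, the other two letters of $Y$ can lie only in the seventh row, contrary to~\eqref{eq:reduced}. So $X=xx'x''$, and $xy$ and $x'x''y$ are rows for every $y\in Y$. Some triple consisting of $x'$ or $x''$ and two letters of $Y$ does not contain the seventh row. That triple contains no row, so the same argument gives it a letter of degree at least three in $\Gamma$. Only $x$ has such a degree, a contradiction.

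\emph{Case $s=1$.} Write $X=vxx'$ with $v$ marked, and fix a guard for each $(v,y)$. Besides these and $\{v\}$, there are at most three \emph{spare} rows. Each bad cell has its own spare row: $Y-y$ or $vy$ for $(v,y)$, the row $vx'y$ for $(x,y)$, and $vxy$ for $(x',y)$. Both rows in (III) are spare. Counting as before, the bad cells form a line and account for all spare rows.

This line is not a column $y$, since $xy$ and $x'y$ cannot both be the fixed guard. It is not the line of $x$ or $x'$, since $Y$ would then contain no row, contrary to minimality. So it is the line of $v$, and the spare rows avoid $x,x'$. By~\eqref{eq:reduced}, we may name the letters so that $x'y_3$ is a guard. The spare row for $(v,y_3)$ is then $y_1y_2$. Now $vxy_3$ is usable and has one marked letter, so all cells of $v$ are bad on its board too. No $3$-row has two letters in $Y$, so this forces $x'y_1$ and $x'y_2$ to be rows. Then $x$ lies in no row, contrary to~\eqref{eq:reduced}.

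\emph{Case $s=2$.} Write $X=vv'x$ with $v,v'$ marked. Attach to column $y$ the rows of size at most three that meet $Y$ in $\{y\}$ or $Y-y$. They include its guards and all rows, other than $\{v\},\{v'\}$, that make its cells bad. A row guarding both $(v,y)$ and $(v',y)$ is $\{y\}$ or $xy$; call it a \emph{common guard}.

A column with one attached row has a common guard and no bad cell. A column with two has at most one bad cell, unless they are $Y-y$ and a common guard, which give two. If such a column has a bad cell, neither of its rows occurs in (III). If there is a $4$-row, at most four rows are attached, and these observations show that at most four matchings are excluded.

So (III) does not occur. At most five rows are attached, so some column has no bad cell. The bad cells therefore contain a block or a column. Writing $C_i$ for a common guard of column $y_i$, the attached rows are, respectively,
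\[
y_1y_2,\ y_1y_3,\ C_1,\ C_2,\ C_3
\qquad\text{or}\qquad
xy_1,\ vv'y_1,\ y_2y_3,\ C_2,\ C_3.
\]
In the first case, $vy_2y_3$ is usable. It has at most two bad cells unless $y_2,y_3$ are both marked, and then $xy_2y_3$ is usable and has none. In the second case, $vy_1y_2$ is usable and has at most two bad cells. Each alternative leaves a matching without conflict.

\emph{Case $s=3$.} The column of an unmarked letter needs at least two guards. Hence at least five letters are marked, and at most two rows are not singletons. Each of these lies within one side for at most eight of the twenty triples. Choose a triple for which neither does. It is usable, and it has at most one bad cell or one pair of type (III). This is the final contradiction.
\end{proof}

\section{The threshold for an even part}\label{sec:threshold}
\subsection{From words to placements}
The argument for $4$-cycles below is the exclusion of shortcuts in semi-transitive orientations~\cite{HKP}, expressed in terms of copies.

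\begin{lemma}\label{lem:normal}
Suppose there is $b_0\in B$ such that any two vertices of $B$ with a common neighbour have one in $N(b_0)$. In every periodic word representing $G$, the copies can be numbered so that $a^i<b^i<a^{i+1}$ for all $i$ and all edges $ab$ with $a\in A$.
\end{lemma}
\begin{proof}
For each edge define $d(a,b)$ by $a^i<b^{i+d(a,b)}<a^{i+1}$. Renumbering a vertex shifts $d$ equally on all its edges. Suppose $d$ vanishes on the edges $ab,ac,a'b$ of a $4$-cycle. If $d(a',c)<0$, then $a'^{\,i}<c^{i-1}<a^i<b^i<a'^{\,i+1}$. If $d(a',c)>0$, then $a^i<c^i<a'^{\,i}<b^i<a^{i+1}$. Either would make $a,a'$ alternate, so $d(a',c)=0$.

Renumber $N(b_0)$ so that $d$ vanishes at $b_0$. By the $4$-cycle rule, we can renumber $B$ so that $d$ vanishes on all edges meeting $N(b_0)$. The rule and the hypothesis then make $d$ constant at each remaining letter, which we renumber last.
\end{proof}

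Suppose that $b_0$ has the empty row and that no row equals $A$. The copies $a^i$ then form a permutation $\sigma_i$ lying between $b_0^{i-1}$ and $b_0^i$. Put $L_i=\rev(\sigma_i)$ and $R_i=\sigma_{i+1}$, with heads $y_i$ and $x_i$. Each $b^i$ lies within $\sigma_i\sigma_{i+1}$, and its displacements from the boundaries form a placement of $T_b$ in these chains. For $|A|\ge3$, two placements with entries in $\{-1,0,1\}$ cannot conflict, since this would give $b^i<c^i<b^{i+1}$ for all $i$.

\begin{proposition}\label{prop:hard}
Let $|A|=2k\ge6$. Let the rows be all sets of size at most $(k+1)/2$ and all sets of even size at most $k$. Then $\RN(G)>k$.
\end{proposition}
\begin{proof}
Suppose there is a representation with at most $k$ copies. The singleton rows force every letter to be a head. So there are exactly $k$ copies, and the $2k$ heads are distinct. The row $x_iy_i$ forces one chain of coordinate $i$ to begin with these two letters. Let $\delta_i$ be the sign of the other chain. If the second letter of that other chain is the head of sign $\delta_i$ in coordinate $j$, put $g(i)=j$. Otherwise choose any $g(i)\ne i$.

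Call $v\in\{+,-\}^k$ \emph{admissible} if no $i$ has $v_i=v_{g(i)}=\delta_i$. Put
\[
T^-=\{y_i:v_i=-\},\qquad T^+=\{x_i:v_i=+\}.
\]
For admissible $v$, neither set contains the first two letters of a chain. Their placements are therefore forced, have entries in $\{-1,0,1\}$, and conflict. It remains to find an admissible $v$ for which both sets are rows.

The vector $-\delta$ is admissible. If $\delta_{g(i)}=\delta_i$ for some $i$, it stays admissible when coordinate $i$ is changed. Otherwise $g$ reverses the signs of $\delta$, and $\delta$ is admissible. If $g$ is then a bijection, both sets for $\delta$ have size $k/2$, and we are done. If not, $\delta$ stays admissible when a coordinate outside the image of $g$ is changed.

We may thus assume that two admissible vectors differ in one coordinate. Up to exchanging signs, their sets have sizes $(a,k-a)$ and $(a+1,k-a-1)$, with $k-a\le(k+1)/2$. One of $a,a+1$ is even, so one of these pairs consists of rows.
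\end{proof}

\subsection{A scheme with four exceptional rows}
\begin{lemma}\label{lem:four}
Let $|A|=2k$ and $k/2+1\le\ell\le k-7$. Let $S\subseteq A$ have size $\ell-2$, and let $u,v,w$ be distinct letters outside $S$. If none of
\begin{equation}\label{eq:four}
S+u,\qquad S+u+v,\qquad S+v,\qquad S+v+w
\end{equation}
is a row, then $\RN(G)\le k$.
\end{lemma}
\begin{proof}
\emph{The scheme.} Put $h=2\ell-k-1\ge1$. Let $\epsilon_1=\dots=\epsilon_h=+$, and let the later signs alternate, starting with $\epsilon_{h+1}=-$. The last three signs are $-,+,-$. Call the indices $i\le k-2$ \emph{early}. There are $\ell-2$ positive and $k-\ell$ negative early indices, so at least seven of each sign.

Name the letters $p_1,q_1,\dots,p_k,q_k$ so that
\[
S=\{p_i:i\text{ early},\ \epsilon_i=+\},\qquad (u,v,w)=(p_{k-1},q_k,q_{k-2}).
\]
For $i<k$ put $g(i)=\max\{i,h\}+1$, so that $\epsilon_{g(i)}=-\epsilon_i$. Coordinate $i$ has a chain $P_i$ of sign $\epsilon_i$ and a chain $Q_i$ of sign $-\epsilon_i$. They begin with the \emph{cores}
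\[
P_i:\ p_iq_i,\qquad Q_i:\ q_ip_{g(i)}\quad(i<k),\qquad Q_k:\ q_kq_{k-2}p_{k-1}.
\]
Frame $i$ contains $P_i,Q_{i+1}$ for $i<h$. For $i\ge h$ it contains $P_i,P_{i+1}$ if $\epsilon_i=+$, and $Q_i,Q_{i+1}$ otherwise, where $Q_{k+1}=Q_1$. In each case the two cores are disjoint and have at most five letters together.

Extend every $P_i$, and also $Q_{k-1}$ and $Q_k$, by a \emph{tail} $p_tq_t$. Choose $t$ early, with $\epsilon_t$ equal to the sign of the chain, so that the tail avoids both cores in its frame. Two tails in one frame have opposite signs and so are disjoint. This gives a scheme. Frames $h+1,h+3,h+5$ have no tails and use pairwise disjoint sets of letters. Any two letters are free in one of them, so the scheme is separating.

\emph{The placements.} Place a row $T$ in three steps.
\begin{enumerate}
\item Scan $p_1,q_1,\dots,p_k,q_k$. At a letter of $T$ not yet selected, activate its chain. Select the head, and also the second letter if it lies in $T$, except that in $Q_k$ only the head is selected.
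\item If $Q_k$ and $Q_{k-2}$ are both active, transfer the selection of $Q_{k-2}$ to $Q_k$.
\item Do the following once for each sign. Suppose all early $P_i$ of that sign are active, and some chain of that sign with a tail $p_tq_t$ has its whole core selected. Transfer the selection of $P_t$ to this tail.
\end{enumerate}
A transfer deactivates one chain and lengthens the selected prefix of another. Since $P_i,Q_i$ are never both active, we obtain a placement. It has three properties.
\begin{enumerate}[label=(\alph*)]
\item The chains $Q_i,P_{g(i)}$ are not both active, nor are $Q_k,Q_{k-2}$.
\item If all early $P_i$ of one sign are active, then no chain of that sign with a tail has its whole core selected.
\item If $q_{k-2}$ is selected in $Q_k$, then $P_{k-1}$ is inactive.
\end{enumerate}
For (c), note that $Q_{k-2}$ was active after the first step.

\emph{The conflicts.} Let $(b,c)$ be a conflict. The two chains of each pair in (a) have equal signs, so they cannot both be witnesses. Hence if $Q_i$ is a witness and $i<k$, so is $Q_{g(i)}$. Starting from an early index, this would make both $Q_{k-2}$ and $Q_k$ witnesses. Therefore $P_i$ is the only witness in each early coordinate.

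Every witness now has a tail, and (b) applies to the negative chains for $b$ and the positive chains for $c$. So each witness has only its head selected, except that $Q_k$ may have two letters selected. In particular, all entries of $r(b)$ are at least $-1$, and $r(c)\ge0$. Thus $T_c$ consists of $S$ and the letters selected in $P_{k-1}$ and $Q_k$. At least one of these two chains is a witness, since otherwise both $Q_{k-1}$ and $P_k$ would be. By (c), $T_c$ is one of the sets~\eqref{eq:four}. There is therefore no conflict, and Lemma~\ref{lem:word} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parts}]
Equation~\eqref{eq:crown} and Proposition~\ref{prop:odd}(a) give
\[
\lceil m/2\rceil\le f(m,n)\le\lfloor m/2\rfloor+1.
\]
The function $f$ is nondecreasing in $n$. Proposition~\ref{prop:hard} shows that the threshold $n_k$ exists and that
\[
n_k\le\sum_{j\le(k+1)/2}\binom{2k}j+\sum_{\substack{j\le k\\ j\text{ even}}}\binom{2k}j
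=\bigl(1+O(k^{-1/2})\bigr)4^{k-1}.
\]
Propositions~\ref{prop:eight} and~\ref{prop:six} give $n_k\ge2k+2$.

Now let $k$ be large, $|A|=2k$ and $\RN(G)>k$. Let $\phi_j$ be the proportion of $j$-sets that are rows. For $k/2+1\le\ell\le k-7$, consider the inclusion graph between $(\ell-1)$-sets and $\ell$-sets. It is regular on each side, so the sets that are not rows span at least $(1-\phi_{\ell-1}-\phi_\ell)\,\ell\binom{2k}\ell$ edges. Every three-edge path in this graph has the form~\eqref{eq:four}. By Lemma~\ref{lem:four}, these sets span a forest of stars, which has fewer than $2\binom{2k}\ell$ edges. Hence $\phi_{\ell-1}+\phi_\ell\ge1-4/k$, and the two levels contain at least $(1-4/k)\binom{2k}{\ell-1}$ rows. Summing over $\ell=k-7,k-9,\dots$ gives
\[
|B|\ge\frac12\Bigl(1-\frac4k\Bigr)\sum_{k/2\le j\le k-8}\binom{2k}j
=\bigl(1-O(k^{-1/2})\bigr)4^{k-1}.\qedhere
\]
\end{proof}

\section{Graphs without large crowns}\label{sec:crowns}
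To leave a letter $z$ unpaired, we use \emph{extended coordinates} $(L,R)=(yzx,\,xy)$. A row containing $y$ and $z$ receives $-3$ if it contains $x$, and $-2$ otherwise. Other rows receive the standard entries, with $2$ for a star. Every row containing $z$ then selects it, provided that it contains one of the letters $y$ used in this way. The next lemma shows that few such letters are needed.

\begin{lemma}\label{lem:hit}
Let a family of sets have nonnegative weights of total at most $W>0$, and let $U$ be a set with $|U|\ge h=\sqrt{2W}$. There are $z\in U$ and $Y\subseteq U-z$ such that $|Y|$, plus the weight of the members containing $z$ and missing $Y$, is at most $h$.
\end{lemma}
\begin{proof}
Choose $z$ uniformly. Put each other element of $U$ in $Y$ independently with probability $p=h/(2|U|)\le1/2$. A member with $j$ elements in $U$ contains $z$ and misses $Y$ with probability $j(1-p)^{j-1}/|U|$. A binomial variable with parameters $j,p$ is odd with probability at most $1/2$, so $jp(1-p)^{j-1}\le1/2$. The expected sum is therefore at most $h/2+W/h=h$.
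\end{proof}

\subsection{Leaving one letter unpaired}
\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Necessity follows from~\eqref{eq:crown}. For sufficiency, Propositions~\ref{prop:odd} and~\ref{prop:eight} leave only the case $|A|=2k+1$, $|B|\le2k+2$.

Let $U$ be the set of letters $z$ for which $\{z\}$ is not a row, and put $u=|U|$. As there is no induced $H_{2k+1,2k+1}$, we have $u\ge1$. At most $u+1$ rows are not singletons. If $u\ge3$, apply Lemma~\ref{lem:hit} to these rows, with unit weights and $W=u+1$. If $u\le2$, take any $z\in U$ and $Y=\varnothing$. In either case, add to $Y$ a letter other than $z$ from each row containing $z$ and missing $Y$. Now $Y$ meets every row containing $z$, and
\[
|Y|\le2\sqrt{k+1}\le k-2.
\]

Pair $A-z$ so that the letters of $Y$ lie in different pairs. Use extended coordinates on those pairs, and standard coordinates on the others, with $2$ for a star. Reflect each coordinate independently with probability $1/2$. A standard coordinate takes at most four values, so at most $3|B|^2/8$ pairs of rows differ there. Each such pair conflicts with probability at most $2^{1-k}$. For $k\ge8$,
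\[
\tfrac38(2k+2)^2\,2^{1-k}\le\tfrac{243}{256}<1,
\]
so some outcome has no conflict.

Order the coordinates by listing first those with $z$ in the negative chain, then those with $z$ in the positive chain, and finally the standard ones. No frame contains $z$ twice, so this is a scheme. At least two coordinates are standard, and all letters of extended coordinates are free in a frame between two of them. Each standard pair is also free in some frame. The scheme is thus separating, and Lemma~\ref{lem:word} applies.
\end{proof}

\subsection{Leaving many letters unpaired}
\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $|A|\le|B|$, let $C$ be a largest induced matching of $\Gc$, and put $s=N-2|C|\ge N-2t$. Each scheme in this proof ends with two empty coordinates. They give a frame in which all letters are free, and they exclude all conflicts. If a letter is left over when pairing, we add a partner lying in no row.

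Standard coordinates alone give $\RN(G)\le|A|/2+5/2$. If $|B|-|A|\ge s/6$, this is at most $N/4-s/24+5/2$, which suffices. Assume from now on that $|B|-|A|<s/6$.

\emph{A small subgraph far from a crown.} Let $C'$ be a largest induced matching of $\Gc-V(C)$. If $|C'|\le s/3$, put $G_0=G-V(C)$. Otherwise, note that any $j$ edges of $C'$ are joined in $\Gc$ to at least $j$ edges of $C$, or an exchange would enlarge $C$. Hall's theorem gives each edge of $C'$ its own such partner. In this case let $G_0$ be $G-V(C)$ with the ends of the partners restored. An induced matching omits at least one of the four ends of each partnered pair.

In both cases $G_0$ has at most $2s$ vertices, and every induced matching of $\overline{G_0}$ omits at least $s/3$ of them. Its parts $A_0,B_0$ differ in size by less than $s/6$, so such a matching omits at least $s/12$ letters of $A_0$. Call the letters and rows outside $G_0$ \emph{outer}. Each outer row contains exactly one outer letter, its partner in $C$.

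\emph{Choosing the unpaired letters.} Give each row of $B_0$ weight $1$. Share a total weight $s$ equally among the outer rows, if there are any. Put
\[
h=\sqrt{6s},\qquad q=\Bigl\lfloor\frac{s}{12(2h+1)}\Bigr\rfloor\ge\frac{\sqrt s}{72}-1.
\]
We choose letters $z_j$ and sets $Y_j\not\ni z_j$, for $1\le j\le q$, such that the sets $Y_j+z_j$ are disjoint subsets of $A_0$. We require that $|Y_j|\le h$, that $Y_j$ meets every row of $B_0$ containing $z_j$, and that the outer rows containing $z_j$ and missing $Y_j$ have weight at most $h$.

At step $j$, restrict all rows to the unused letters of $A_0$. Let $U$ consist of the unused letters that do not form a singleton restricted row of $B_0$. The other unused letters lie in an induced matching of $\overline{G_0}$, so
\[
|U|\ge s/12-(q-1)(h+1)\ge h.
\]
Apply Lemma~\ref{lem:hit} with $W=3s$. From each missed row of $B_0$ containing $z_j$, add an unused letter other than $z_j$ to the chosen set. This gives $Y_j$.

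\emph{The scheme.} Put $Z=\{z_1,\dots,z_q\}$. Call an outer row \emph{unsettled} if, for some $j$, it contains $z_j$ and misses $Y_j$. Since $qh\le s/2$, at most half of the outer rows are unsettled. Pair the outer letter $y$ of each unsettled row $T$ with the outer letter $x$ of a settled row. Give this pair the coordinate $(yw,\,xy)$, where the word $w$ lists $T\cap Z$. The row $T$ selects all of $yw$. Other rows receive the standard entries, with $2$ for a star.

Pair each $y\in Y_j$ with its own unused letter $x\in A_0$, and use the extended coordinate $(yz_jx,\,xy)$. This is possible because $|A_0|\ge q(2h+1)$. Use standard coordinates on the remaining letters outside $Z$. Letters of $Z$ occur only in negative chains, so we have a scheme, and every row has a placement. Lemma~\ref{lem:word} gives
\[
\RN(G)\le\frac{|A|-q+1}2+2\le\frac N4-\frac{\sqrt s}{144}+3.\qedhere
\]
\end{proof}

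\section{Limits of the statements}\label{sec:limits}
With the numbering of Lemma~\ref{lem:normal}, the edge set of $\Gc$ is the union of the $2k$ sets
\[
F_i^-=\{ab:b^i<a^i\},\qquad F_i^+=\{ab:a^{i+1}<b^i\},\qquad 1\le i\le k.
\]
In each set the neighbourhoods of the vertices of $B$ are nested. Hence each lies in one component of $\Gc$, and within an $8$-cycle it is a path with at most three edges. The lemma applies to the next two examples, since any three vertices in one part have a common neighbour.

\begin{example}
Let $k\ge3$, and let $\Gc$ consist of an $8$-cycle and $2k-2$ isolated edges. Then $G$ has $4k+4$ vertices and no induced $H_{2k+1,2k+1}$. Covering $\Gc$ needs at least $2k+1$ of the sets above, so $\RN(G)>k$. The order $4k+3$ in Theorem~\ref{thm:unique} is therefore best possible.
\end{example}

\begin{example}
Let $\Gc$ consist of an $8$-cycle and three isolated edges. Then $G$ has $14$ vertices and is not a crown, but $\RN(G)>3$. Thus Theorem~\ref{thm:unique} fails for $k=3$.

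Indeed, six sets are needed to cover $\Gc$. Suppose three copies suffice, and number $F_1^-,F_1^+,\dots,F_3^+$ as $1,\dots,6$. Three of these are the isolated edges. The others are paths covering the cycle, and any two of them meet. For $u,v$ in one part, a common neighbour gives $v^i<u^{i+1}$. So sets $1,2$ cannot meet in $B$, and $u,v$ alternate if $u^i,v^i$ have the same order for all $i$.

By rotation, reversal and exchange of the parts, the paths are the sets $1,3,5$, or $1,2,3$, or $1,2,4$. In the first two cases, take $u$ in sets $1$ and $3$. Take $v$ in the same part, from set $6$ if $u\in B$ and from set $4$ if $u\in A$. In the last case, if sets $2,4$ meet at some $u\in B$, take $v\in B$ from set $5$. Otherwise set $2$ has two edges and both ends in $A$. Take its end $u$ in set $4$, and the interior vertex $v\in A$ of set $1$. In every case $u^i,v^i$ have the same order for $i=1,2,3$, a contradiction.
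\end{example}

\begin{example}\label{ex:five}
Let $|A|=5$, and let the rows be the sixteen sets of size at most two. Then $\RN(G)>3$, so Theorem~\ref{thm:parts} does not extend to $m=5$.

Otherwise, use the notation following Lemma~\ref{lem:normal}. Every letter is a head, so there are three copies and exactly two of the six heads coincide. Let $\{i,j,l\}=\{1,2,3\}$, and suppose that neither $y_i$ nor $y_j$ is a positive head. Then $y_i\ne y_j$, and $L_i$ does not begin with $y_iy_j$. For in either event the first letter of $\sigma_l$ would precede $y_j$ in all three permutations, and the two would alternate. The symmetric statement holds for positive heads.

The coincidence is therefore $x_p=y_q$ for some $p,q$. The two other negative heads form a row with entries $-1$ outside coordinate $q$ and $0$ at $q$. The two other positive heads form a row with entries $1$ outside $p$ and $0$ at $p$. The row $\{x_q\}$ has its only nonzero entry at $q$. That entry is $1$, or it is $-1$ and $p=q$. So it conflicts with one of the two rows just described, which is impossible.
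\end{example}

\end{document}
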